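\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\Gap}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sca}[2]{\langle #1\vert #2\rangle}
\title[Stability of optimal transport via an inequality on segments]{Quantitative stability of optimal transport maps\\ via an inequality on segments}
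\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the stability theorems of Letrouit and M\'erigot for quadratic optimal transport from a fixed density $\rho$. The central one states that if $\rho$ is bounded above and below on a John domain, then the Brenier potential in $L^2(\rho)$ and the Brenier map are H\"older functions of the target measure for the distance $W_1$, with dimension-free exponents.

Our proof rests on one elementary fact. Given two targets $\mu,\nu$, there is a function $g\geq0$, with integral of order $W_1(\mu,\nu)$, whose integral over any segment controls the squared oscillation of the difference of the potentials on that segment. No regularization, Brascamp--Lieb inequality, Whitney decomposition or maximal function is needed. The same fact covers densities degenerating at the boundary, bounded perturbations of strongly log-concave densities, and generalized Cauchy distributions.
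\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a probability density $\rho$ on $\R^d$ with finite second moment and a compact set $\Y\subset\R^d$, and write $\mathcal P(\Y)$ for the set of probability measures on $\Y$. For $\mu\in\mathcal P(\Y)$, Brenier's theorem \cite{brenier} states that among the maps $T$ with $T_\#\rho=\mu$, a $\rho$-a.e.\ unique one minimizes $\int|x-T(x)|^2d\rho$, and that it is the gradient of a convex function.

\begin{definition}[Potentials and maps]
This minimizer is the \emph{Brenier map} $T_\mu$. The \emph{Brenier potential} $\phi_\mu$ is the convex function such that $T_\mu=\nabla\phi_\mu$ and $\int\phi_\mu\,d\rho=0$. It is unique in $L^2(\rho)$ for the densities considered below, each of which is carried by a connected open set on which it is positive.
\end{definition}

We are concerned with bounds on $\phi_\mu-\phi_\nu$ and $T_\mu-T_\nu$ in $L^2(\rho)$ by powers of
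$$
W_1(\mu,\nu)=\min\Bigl\{\int|y-y'|\,d\pi(y,y')\ \Big|\ \pi\text{ has marginals }\mu\text{ and }\nu\Bigr\}.
$$
After the first results \cite{gigli}, \cite{berman}, \cite{mdc}, Delalande and M\'erigot \cite{delmer} obtained the exponents $1/2$ for potentials and $1/6$ for maps when $\rho$ is bounded above and below on a convex body. Letrouit and M\'erigot \cite{LM} then treated John domains and several families of degenerate or non-compactly supported densities. Other proofs for John domains, valid beyond Euclidean space, were given in \cite{KLM} and \cite{HZ}. All three proofs establish a strong convexity property of the Kantorovich functional on small sets, by differentiating a regularized problem twice. They then glue the local inequalities along a Whitney covering.

For maps, M\'erigot \cite{merigot} has since proved the sharp exponent $1/4$ for every bounded, compactly supported density, without going through potentials; see also \cite{ford}, \cite{ruan}, \cite{wang}. For potentials, Lipschitz bounds in $W_2$ are now available for log-concave sources which are compactly supported or strongly log-concave (\cite{openai}, \cite{letman}, \cite{ruan2}). Neither development gives the $L^2$ estimate for potentials on John domains.

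The purpose of this paper is to prove that estimate, and the other stability bounds stated in the introduction of \cite{LM}, by a direct argument. Our contribution is the proof. Several exponents below are better than those of \cite{LM}, but we claim no priority for them.

\subsection{The case of John domains}

\begin{definition}\label{d:john}
A bounded domain $\X\subset\R^d$ is a \emph{John domain} if there are $x_0\in\X$ and $\alpha\in(0,1]$ with the following property: each $x\in\X$ is joined to $x_0$ by a unit-speed curve $\gamma$ in $\X$, starting at $\gamma(0)=x$, along which $\dist(\gamma(s),\partial\X)\geq\alpha s$.
\end{definition}

The main theorem is the following.

\begin{theorem}\label{t:john}
Assume that $\rho$ is a probability density on a John domain $\X$, with $0<m\leq\rho\leq M<\infty$ on $\X$. There is $C_{\rho,\Y}>0$ such that for all $\mu,\nu\in\mathcal P(\Y)$,
\begin{align}
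\|\phi_\mu-\phi_\nu\|_{L^2(\rho)}&\leq C_{\rho,\Y}\,W_1(\mu,\nu)^{1/2},\label{e:pot}\\
\|T_\mu-T_\nu\|_{L^2(\rho)}&\leq C_{\rho,\Y}\,W_1(\mu,\nu)^{1/4}.\label{e:map}
\end{align}
\end{theorem}

Since $W_1$ is bounded on $\mathcal P(\Y)$, this contains \cite[Theorem 1.7]{LM}. There the exponent for maps is $1/6$, and is obtained when $\partial\X$ is rectifiable with finite area. The stronger form \eqref{e:map} is due to M\'erigot \cite{merigot}.

\subsection{The case of degenerating densities}

In the next two statements, $\mu,\nu\in\mathcal P(\Y)$ are distinct, $W=W_1(\mu,\nu)$, and $C$ depends only on $\rho$ and $\Y$. We write $f\asymp f'$ if $f/f'$ lies between two positive constants.

\begin{theorem}\label{t:degenerate}
The bound \eqref{e:pot} holds in each of the following cases, together with the indicated bound for maps.
\begin{enumerate}[(i)]
\item $\rho\asymp\dist(\cdot,\partial\X)^a$ on a bounded Lipschitz domain $\X$, with $a>-1$. Then
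$$
\|T_\mu-T_\nu\|_{L^2(\rho)}\leq CW^q,\qquad q=\tfrac14\ \text{ if }a\geq0,\qquad q=\tfrac{1+a}{4+2a}\ \text{ if }a<0.
$$
\item $\rho(x)=c_d|x|^{1-d}$ on the unit ball. Then $\|T_\mu-T_\nu\|_{L^2(\rho)}\leq CW^{1/4}(1+|\log W|)^{1/4}$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorems 1.10 and 1.11]{LM}, whose exponents for maps are at most $\min(1,1+a)/6$ in case (i), and $1/(6d)$ in case (ii). Improvements of these exponents also appear in \cite{ruan}.

\subsection{The log-concave case and generalized Cauchy distributions}

\begin{theorem}\label{t:unbounded}
\begin{enumerate}[(i)]
\item Let $\rho=e^{-U-F}$, where $U:\R^d\to\R$ is such that $U-\frac\kappa2|\cdot|^2$ is convex for some $\kappa>0$, and $F$ is bounded. Then
\begin{align*}
\|\phi_\mu-\phi_\nu\|_{L^2(\rho)}&\leq CW^{1/2}(1+|\log W|)^{1/4},\\
\|T_\mu-T_\nu\|_{L^2(\rho)}&\leq CW^{1/4}(1+|\log W|)^{1/8}.
\end{align*}
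\item Let $\rho\asymp(1+|x|^2)^{-\beta/2}$ on $\R^d$, with $\beta>d+2$. Then
$$
\|\phi_\mu-\phi_\nu\|_{L^2(\rho)}\leq CW^{\frac12(1-\frac2{\beta-d})},\qquad
\|T_\mu-T_\nu\|_{L^2(\rho)}\leq CW^{\frac14(1-\frac1{\beta-d})}.
$$
\end{enumerate}
\end{theorem}

These bounds imply those of \cite[Theorems 1.4 and 1.12]{LM}. The two rates for maps were found by Ruan \cite{ruan}. When $F=0$, the results of \cite{letman} and \cite{ruan2} are stronger than our bound for potentials in (i), and remove its logarithm. We do not revisit the lower bounds of \cite{LM}, namely its counterexample on a non-John domain and its sharpness statements.

\subsection{Proof strategy and organization of the paper}

Let $u=\phi_\nu-\phi_\mu$, let $\Y\subset B(0,R)$, and suppose for this discussion that $\rho$ has bounded support. In Section \ref{s:segments} we write down a function $g\geq0$ such that
\begin{equation}\label{e:summary}
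\int g\,d\rho\leq C\,W_1(\mu,\nu)\qquad\text{and}\qquad |u(x)-u(y)|^2\leq8R\int_{[x,y]}g.
\end{equation}
The first inequality is the sum of three subgradient inequalities. The second holds because the derivative of a convex $R$-Lipschitz function has total variation at most $2R$ on any line. Once \eqref{e:summary} is known, optimal transport plays no further role. In Section \ref{s:bounded} we average the second inequality over segments joining consecutive balls along a John curve, and sum a geometric series. The proof of Theorem \ref{t:john} is complete at the end of Section \ref{s:proofjohn}. In Section \ref{s:unbounded} we average over rays instead, which gives Theorem \ref{t:unbounded}.

Several ingredients come from earlier work. Bounding the error on maps by a duality gap divided by a length $t$, plus a term measuring the irregularity of a convex function at scale $t$, is the approach of M\'erigot \cite{merigot} and Ruan \cite{ruan}. Couplings of $\rho$ with itself like that of Lemma \ref{l:gap} are used in \cite{ruan}. Telescoping along a chain of balls is classical for Poincar\'e inequalities \cite{HK}, and the truncation in Section \ref{s:unbounded} follows \cite{LM}.

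The closest proof of \eqref{e:pot} is that of Han and Zhu \cite{HZ}. They integrate second derivatives of heat-regularized potentials along segments \cite[Sections 4.3 and 6]{HZ}, and sum local estimates over scales with Minkowski's inequality \cite[Section 5.3]{HZ}. Their argument interpolates between dual potentials, passes to the limit in the regularization, and appeals to the gluing lemma of \cite{LM}, \cite{KLM}. It applies to far more general spaces than ours does.

What we add is the observation that the length $t$ can be optimized \emph{separately on each line}. This gives the second inequality of \eqref{e:summary} for the potentials themselves, which we have not seen elsewhere. It replaces the whole local theory, and a single telescoping sum then replaces the gluing lemma. Apart from elementary real and convex analysis, the proof of Theorem \ref{t:john} uses only Brenier's theorem and the existence of conditional laws.

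\subsection{Notation}
Balls are open, and $\Ball_r=B(0,r)$. We write $\sca{\cdot}{\cdot}$ for the scalar product, $\chi_A$ for the indicator of a set $A$, $|A|$ for its volume, and $f_A$ for the Lebesgue mean of $f$ on $A$. Integrals on lines and segments are taken with respect to length. Densities are identified with measures, and $\Var_\rho(f)=\min_{c\in\R}\int|f-c|^2d\rho$. Constants denoted by $C$ may depend on $\rho$ and $\Y$, but never on $\mu$ and $\nu$.

\section{An inequality on segments}\label{s:segments}

Fix $R$ with $\Y\subset\Ball_R$. We may assume that the potentials are convex and $R$-Lipschitz on all of $\R^d$. Indeed, take a set of full $\rho$-measure on which $\phi_\mu$ is differentiable with gradient in $\Y$. Replacing $\phi_\mu$ by the supremum of its tangent planes at these points changes $\phi_\mu$ and $\nabla\phi_\mu$ only on a $\rho$-null set. We define $T_\mu(x)$ at \emph{every} $x$ as the subgradient of least norm, which is a Borel function of $x$. We do the same for $\nu$, and set
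$$
u=\phi_\nu-\phi_\mu,\qquad v=T_\nu-T_\mu,\qquad W=W_1(\mu,\nu).
$$
Then $|v|\leq2R$, $W\leq 2R$ and $\|u\|_{L^2(\rho)}^2=\Var_\rho(u)$.

\subsection{The gap function}
Fix $L>0$. When $\rho$ has bounded support, $L$ will be any radius such that $\rho(\Ball_L)=1$. Let
$$
\Delta_h(x)=\phi_\mu(x+h)+\phi_\mu(x-h)-2\phi_\mu(x),
$$
which is non-negative by convexity, and define
\begin{equation}\label{e:g}
g(x)=\sup_{|h|\leq L}\bigl(\sca{h}{v(x)}-\Delta_h(x)\bigr),\qquad \Gap=\int g\,d\rho.
\end{equation}
The function $g$ is Borel and $0\leq g\leq2RL$.

\begin{lemma}\label{l:gap}
We have $\Gap\leq3LW+4R\int(|x|-L)_+\,d\rho(x)$. In particular, $\Gap\leq3LW$ if $\rho(\Ball_L)=1$.
\end{lemma}

\begin{proof}
For any $x,x',h\in\R^d$, convexity gives
\begin{align*}
\phi_\mu(x+h)&\geq\phi_\mu(x')+\sca{T_\mu(x')}{x+h-x'},\\
\phi_\nu(x')&\geq\phi_\nu(x)+\sca{T_\nu(x)}{x'-x},\\
\phi_\mu(x-h)&\geq\phi_\mu(x)-\sca{T_\mu(x)}{h}.
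\end{align*}
The sum of these inequalities reads
$$
\sca{h}{v(x)}-\Delta_h(x)\leq u(x')-u(x)+\sca{T_\nu(x)-T_\mu(x')}{x+h-x'}.
$$
Taking the supremum over $|h|\leq L$, and using $|T_\nu(x)-T_\mu(x')|\leq2R$, we get
\begin{equation}\label{e:three}
g(x)\leq u(x')-u(x)+3L\,|T_\nu(x)-T_\mu(x')|+2R\bigl((|x|-L)_++(|x'|-L)_+\bigr).
\end{equation}
Let $(Y,Y')$ be random variables with laws $\nu$ and $\mu$ such that $\mathbb E|Y-Y'|=W$. Given $(Y,Y')$, draw $X$ from $\rho$ conditioned on $T_\nu=Y$, and $X'$ from $\rho$ conditioned on $T_\mu=Y'$. Both $X$ and $X'$ have law $\rho$, and $\mathbb E|T_\nu(X)-T_\mu(X')|=W$. Evaluate \eqref{e:three} at $(X,X')$ and take expectations. The two terms involving $u$ cancel, and the lemma follows.
\end{proof}

\subsection{Restriction to a line}

\begin{lemma}\label{l:line}
Let $\ell$ be a line with unit direction $e$, and let $w:\ell\to[0,H]$ be a Borel function vanishing outside $\Ball_L$. Then
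\begin{equation}\label{e:line}
\Bigl(\int_\ell|\sca{e}{v}|\,w\Bigr)^2\leq8RH\int_\ell g\,w.
\end{equation}
In particular, for all $x,y\in\Ball_L$,
\begin{equation}\label{e:segment}
|u(x)-u(y)|^2\leq8R\int_{[x,y]}g.
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be the restriction of $\phi_\mu$ to $\ell$, parametrized by arc-length, and let $0\leq t\leq L$. Since $f$ is $R$-Lipschitz, for $a<b$ we have
$$
\int_a^b\bigl(f(s+t)+f(s-t)-2f(s)\bigr)ds=\Bigl[\int_0^t\bigl(f(r+s)-f(r+s-t)\bigr)ds\Bigr]_{r=a}^{r=b}\leq2Rt^2.
$$
As $\Delta_{te}\geq0$, it follows that $\int_\ell\Delta_{te}\,w\leq2RHt^2$. On the other hand, the choices $h=\pm te$ in \eqref{e:g} give $t|\sca{e}{v}|\leq g+\Delta_{te}$. Hence $A=\int_\ell|\sca{e}{v}|\,w$ satisfies
$$
tA\leq\int_\ell g\,w+2RHt^2.
$$
We may assume $H>0$. Since $A\leq2R\cdot H\cdot2L$, the value $t=A/(4RH)$ is at most $L$, and it gives \eqref{e:line}.

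The function $\sca{e}{T_\mu}$ is a subgradient of $f$, so it is the derivative of $f$ almost everywhere on $\ell$. The same holds for $\nu$, so $\sca{e}{v}$ is the derivative of the Lipschitz function $u$ along $\ell$. Thus \eqref{e:segment} follows from \eqref{e:line} with $w=\chi_{[x,y]}$.
\end{proof}

\subsection{Stability of maps}
The estimates for maps come from integrating \eqref{e:line} over parallel lines.

\begin{proposition}\label{p:maps}
Let $\omega:[0,\infty)\to[0,\infty)$ be non-increasing, let $S=\int_{\R^{d-1}}\omega(|z|)\,dz$ (with $S=\omega(0)$ if $d=1$), and let $w(x)=\min(\rho(x),\omega(|x|))\chi_{\Ball_L}(x)$. Then
$$
\|T_\mu-T_\nu\|_{L^2(\rho)}^2\leq2dR\,(8RS\Gap)^{1/2}+4R^2\int(\rho-w)\,dx.
$$
\end{proposition}

\begin{proof}
Let $e$ be a coordinate vector. For $z\in e^\perp$, we have $w\leq\omega(|z|)$ on the line $z+\R e$. By \eqref{e:line} and Cauchy--Schwarz,
$$
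\int|\sca{e}{v}|\,w\,dx\leq\int_{e^\perp}\Bigl(8R\,\omega(|z|)\int_{z+\R e}g\,w\Bigr)^{1/2}dz\leq(8RS\Gap)^{1/2}.
$$
Sum over the $d$ coordinates, and use $|v|^2\rho\leq2R|v|w+4R^2(\rho-w)$.
\end{proof}

\section{Proof of Theorems \ref{t:john} and \ref{t:degenerate}: bounded domains}\label{s:bounded}

In this section $\rho$ is a probability density on a John domain $\X$, with $x_0$ and $\alpha$ as in Definition \ref{d:john}. We write $\delta=\dist(\cdot,\partial\X)$ and fix $L$ such that $\X\subset\Ball_L$. By Lemma \ref{l:gap}, $\Gap\leq3LW$.

\subsection{The variance inequality}

\begin{lemma}\label{l:balls}
If $B,B'$ are balls of radius at least $r$ contained in a ball $D\subset\Ball_L$, then
$$
|u_B-u_{B'}|^2\leq\frac{8R\diam(D)}{|\Ball_r|}\int_Dg\,dx.
$$
\end{lemma}

\begin{proof}
Write $B=B(a_0,r_0)$ and $B'=B(a_1,r_1)$, and let $a_t,r_t$ be affine in $t\in[0,1]$. For $\xi\in\Ball_1$, the path $t\mapsto a_t+r_t\xi$ runs at constant speed along a segment of $D$. By \eqref{e:segment},
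$$
|u(a_0+r_0\xi)-u(a_1+r_1\xi)|^2\leq8R\diam(D)\int_0^1g(a_t+r_t\xi)\,dt.
$$
Average over $\xi\in\Ball_1$. On the left, use Jensen's inequality. On the right, the mean of $g$ on $B(a_t,r_t)\subset D$ is at most $|\Ball_r|^{-1}\int_Dg$.
\end{proof}

\begin{theorem}\label{t:variance}
Assume that for some $K,\eps>0$ and almost every $z\in\X$,
\begin{equation}\label{e:H}
\rho(B(z,2s))\leq Ks^{d-1+\eps}\rho(z)\qquad\text{whenever }0<\alpha s\leq2\delta(z).
\end{equation}
Then $\Var_\rho(u)\leq C\Gap$. Consequently \eqref{e:pot} holds.
\end{theorem}

\begin{proof}
Set
$$
s_k=(1-\alpha/4)^k\,\delta(x_0)/\alpha,\qquad \X_k=\{z\in\X\mid\delta(z)\geq\alpha s_k/2\}\qquad(k\geq0).
$$
Fix $x\in\X$ and a curve $\gamma$ from $x$ to $x_0$ as in Definition \ref{d:john}. The John condition at its endpoint shows that its length is at most $s_0$. Extend $\gamma$ to $[0,s_0]$ by the constant value $x_0$. It remains $1$-Lipschitz and still satisfies $\delta(\gamma(s))\geq\alpha s$. Consider the balls
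$$
B_k=B(\gamma(s_k),\alpha s_k/4),\qquad D_k=B(\gamma(s_k),\alpha s_k/2).
$$
We have $|\gamma(s_{k+1})-\gamma(s_k)|\leq\alpha s_k/4$ and $|\gamma(s_k)-x|\leq s_k$. Therefore
$$
B_k\cup B_{k+1}\subset D_k\subset\X_k\cap B(x,2s_k).
$$
Both $B_k$ and $B_{k+1}$ have radius at least $\alpha s_k/8$, so Lemma \ref{l:balls} gives
$$
|u_{B_k}-u_{B_{k+1}}|^2\leq CG_k(x),\qquad\text{where}\quad G_k(x)=s_k^{1-d}\int_{\X_k\cap B(x,2s_k)}g(z)\,dz.
$$
The ball $B_0=B(x_0,\delta(x_0)/4)$ does not depend on $x$, and $u_{B_k}\to u(x)$ by continuity. Hence
\begin{equation}\label{e:telescope}
|u(x)-u_{B_0}|\leq C\sum_{k\geq0}G_k(x)^{1/2}\qquad\text{for all }x\in\X.
\end{equation}
The curve no longer appears in \eqref{e:telescope}. By Fubini's theorem and \eqref{e:H},
$$
\int G_k\,d\rho=s_k^{1-d}\int_{\X_k}g(z)\,\rho(B(z,2s_k))\,dz\leq Ks_k^\eps\,\Gap.
$$
The triangle inequality in $L^2(\rho)$ now yields
$$
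\Var_\rho(u)^{1/2}\leq\|u-u_{B_0}\|_{L^2(\rho)}\leq C(K\Gap)^{1/2}\sum_{k\geq0}s_k^{\eps/2},
$$
and this geometric series converges.
\end{proof}

\subsection{Proof of Theorem \ref{t:john}}\label{s:proofjohn}
If $m\leq\rho\leq M$ on $\X$, then \eqref{e:H} holds with $\eps=1$ and $K=|\Ball_2|M/m$. Theorem \ref{t:variance} gives \eqref{e:pot}. For \eqref{e:map}, apply Proposition \ref{p:maps} with $\omega=M\chi_{[0,L]}$. Then $w=\rho$, so $\|T_\mu-T_\nu\|^2_{L^2(\rho)}\leq C\Gap^{1/2}\leq CW^{1/2}$. \qed

\begin{remark}
The argument also gives the strong convexity inequality on which \cite{LM} is based. Suppose that $\phi_\mu=\psi_0^*$ and $\phi_\nu=\psi_1^*$ are the Legendre transforms of continuous functions $\psi_0,\psi_1$ on $\Y$. The Fenchel--Young inequality at $x+h$ and the subgradient inequality at $x-h$ show that
$$
g(x)\leq\phi_\mu(x)+\psi_0(T_\nu(x))-\sca{x}{T_\nu(x)}\qquad\text{for a.e. }x.
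$$
Add the non-negative quantity obtained by exchanging the two potentials, and integrate. This gives $\Gap\leq\int(\psi_0-\psi_1)\,d(\nu-\mu)$. Under \eqref{e:H} we thus have $\Var_\rho(\psi_1^*-\psi_0^*)\leq C\int(\psi_0-\psi_1)\,d(\nu-\mu)$.
\end{remark}

\subsection{Proof of Theorem \ref{t:degenerate}}
Bounded Lipschitz domains are John domains. In each case it suffices to check \eqref{e:H} and to choose $\omega$ in Proposition \ref{p:maps}. Set $\eta=W/(2R)\in(0,1]$.

\medskip
\noindent\emph{Case (i), $a\geq0$.} If $\alpha s\leq2\delta(z)$, then $\delta\leq(1+4/\alpha)\delta(z)$ on $B(z,2s)$, so $\rho\leq C\rho(z)$ there. This gives \eqref{e:H} with $\eps=1$. Since $\rho$ is bounded, the maps are treated as in Section \ref{s:proofjohn}.

\medskip
\noindent\emph{Case (i), $-1<a<0$.} Let $z\in\R^d$ and $0<\tau\leq r$. The boundary of $\X$ lies in finitely many Lipschitz graphs, so $\partial\X\cap B(z,2r)$ is covered by $C(r/\tau)^{d-1}$ balls of radius $\tau$. Hence $|B(z,r)\cap\{\delta<\tau\}|\leq Cr^{d-1}\tau$. Summing over the layers $\{2^{-j-1}\tau\leq\delta<2^{-j}\tau\}$, $j\geq0$, and using $a>-1$, we obtain
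\begin{equation}\label{e:layer}
\rho\bigl(B(z,r)\cap\{\delta<\tau\}\bigr)\leq Cr^{d-1}\tau^{1+a}.
\end{equation}
Take $\tau=r$. Since $\rho\leq Cr^a$ on $\{\delta\geq r\}$, we get $\rho(B(z,r))\leq Cr^{d+a}$. As $\rho$ is bounded below on $\X$, \eqref{e:H} holds with $\eps=1+a$.

For maps, let $\tau\leq L$ and take $\omega=C\tau^a\chi_{[0,L]}$, with $C$ large enough that $w=\rho$ on $\{\delta\geq\tau\}$. By Proposition \ref{p:maps} and \eqref{e:layer} applied to $\Ball_L$,
$$
\|T_\mu-T_\nu\|_{L^2(\rho)}^2\leq C(\tau^a\eta)^{1/2}+C\tau^{1+a}.
$$
For $\tau=L\eta^{1/(2+a)}$, both terms are of order $\eta^{(1+a)/(2+a)}$.

\medskip
\noindent\emph{Case (ii).} Here $\X=\Ball_1$, $L=1$ and $\rho(\Ball_r)=\min(r,1)$. If $|z|\geq4s$, then $\rho\leq2^{d-1}\rho(z)$ on $B(z,2s)$. If $0<|z|<4s$, then $\rho(B(z,2s))\leq\rho(\Ball_{6s})\leq6s\leq Cs^d\rho(z)$. So \eqref{e:H} holds with $\eps=1$.

For maps, take $\omega(r)=c_d\max(r,\eta)^{1-d}\chi_{[0,1]}(r)$. Then $S\leq C(1+|\log\eta|)$ and $\int(\rho-w)\,dx\leq\rho(\Ball_\eta)=\eta$. Proposition \ref{p:maps} gives $\|T_\mu-T_\nu\|^2_{L^2(\rho)}\leq C\eta^{1/2}(1+|\log\eta|)^{1/2}$. \qed

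\section{Proof of Theorem \ref{t:unbounded}: unbounded supports}\label{s:unbounded}

Now $L\geq1$ will depend on $\eta=W/(2R)\in(0,1]$, and the constants $C$ do not depend on $L$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$.

\subsection{Averaging over rays}

\begin{lemma}\label{l:rays}
Let $p\geq0$. Assume that for all $y\in\Ball_1$, all unit vectors $\theta$ and all $r>0$, the point $z=y+r\theta$ satisfies
\begin{equation}\label{e:tail}
\int_r^\infty\rho(y+s\theta)\,s^{d-1}ds\leq C\langle z\rangle^{d-1+p}\rho(z).
\end{equation}
Then $\Var_\rho(u)\leq CL^p\,\Gap+C\int_{|x|\geq L}|x|^2d\rho(x)$.
\end{lemma}

\begin{proof}
Fix $y\in\Ball_1$. Using polar coordinates centered at $y$, then \eqref{e:segment}, Fubini's theorem and \eqref{e:tail}, we find
\begin{align*}
\int_{\Ball_L}|u-u(y)|^2d\rho
&\leq8R\int_{\mathbb S^{d-1}}\int_0^\infty(g\chi_{\Ball_L})(y+r\theta)\int_r^\infty\rho(y+s\theta)s^{d-1}ds\,dr\,d\theta\\
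&\leq CL^p\int_{\Ball_L}g(z)\,\frac{\langle z\rangle^{d-1}}{|z-y|^{d-1}}\,d\rho(z).
\end{align*}
Average over $y\in\Ball_1$. Since $\int_{\Ball_1}|z-y|^{1-d}dy\leq C\langle z\rangle^{1-d}$, Jensen's inequality gives $\int_{\Ball_L}|u-u_{\Ball_1}|^2d\rho\leq CL^p\Gap$. For $|x|\geq L$ we use $|u(x)-u_{\Ball_1}|\leq4R|x|$.
\end{proof}

\subsection{Conclusion of the proof}

\noindent\emph{Case (i).} Let $\Lambda$ be the Lipschitz constant of $U$ on $\Ball_2$. For $y\in\Ball_1$, the convex function $s\mapsto U(y+s\theta)$ has right derivative at least $-\Lambda$ at $0$, hence at every $r\geq0$. By strong convexity and the boundedness of $F$,
$$
\rho(y+(r+s)\theta)\leq C\rho(y+r\theta)\,e^{\Lambda s-\kappa s^2/2}\qquad(r,s\geq0).
$$
Multiply by $(r+s)^{d-1}$ and integrate in $s$. Since $r\leq1+|z|$, this gives \eqref{e:tail} with $p=0$. The case $y=0$, $r=0$ also shows that $\rho(x)\leq\omega(|x|)$ for $\omega(s)=Ce^{-\kappa s^2/4}$. We choose
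$$
L=1+(8|\log\eta|/\kappa)^{1/2},\qquad\text{so that}\quad\int_{|x|\geq L}|x|^2d\rho\leq Ce^{-\kappa L^2/8}\leq C\eta.
$$

\medskip
\noindent\emph{Case (ii).} For $y\in\Ball_1$ we have $\langle y+s\theta\rangle\asymp1+s$. The left-hand side of \eqref{e:tail} is therefore at most $C(1+r)^{d-\beta}\leq C\langle z\rangle^d\rho(z)$, and \eqref{e:tail} holds with $p=1$. Also $\rho(x)\leq\omega(|x|)$ for $\omega(s)=C(1+s)^{-\beta}$. We choose
$$
L=\eta^{-1/(\beta-d)},\qquad\text{so that}\quad\int_{|x|\geq L}|x|^2d\rho\leq CL^{d+2-\beta}=CL^2\eta.
$$

\medskip
In both cases $S$ is finite and independent of $L$, and $\int_{|x|\geq L}|x|^2d\rho\leq CL^{1+p}\eta$ with $p\in\{0,1\}$. It follows that $\int_{|x|\geq L}|x|\,d\rho\leq CL\eta$ and $\rho(\R^d\setminus\Ball_L)\leq C\eta$. Lemma \ref{l:gap} then gives $\Gap\leq CL\eta$. By Lemma \ref{l:rays} and Proposition \ref{p:maps},
$$
\|\phi_\mu-\phi_\nu\|_{L^2(\rho)}^2\leq CL^{1+p}\eta,\qquad\|T_\mu-T_\nu\|_{L^2(\rho)}^2\leq C(L\eta)^{1/2}+C\eta\leq C(L\eta)^{1/2}.
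$$
Substituting the values of $L$ and $p$ gives the four bounds of Theorem \ref{t:unbounded}. \qed

\end{document}
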